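\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}

\title{A short proof of the weakness of typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astor, Bienvenu, Dzhafarov, Patey, Shafer, Solomon and Westrick showed that a
problem with a rarely-solved instance is never $\omega$-reducible to a
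frequently solved problem. We derive their theorem from one identity, which
expresses the associativity of the join on Turing degrees. The proof needs no
fixed-point construction, and it does not use their axiom that small classes
are closed under countable unions.
\end{abstract}

\maketitle

\section{Introduction}

Some mathematical problems can be solved by choosing an oracle at random, and
others cannot. A random oracle almost surely computes a path through a given
computable binary tree of positive measure. In contrast, Bienvenu, Patey and
Shafer~\cite{BPS} found a computable instance of a weak graph coloring
principle that is solved by only a null class of oracles. In reverse
mathematics, a principle may be applied many times, with each instance
depending on earlier solutions. Can repeated use of a problem of the first
kind ever solve a problem of the second kind?

Yu and Simpson~\cite{YS} gave a negative answer in a basic case, by separating
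weak weak K\"onig's lemma from weak K\"onig's lemma. Astor, Bienvenu,
Dzhafarov, Patey, Shafer, Solomon and Westrick~\cite[Theorem~2.5]{ABD} proved
that the answer is negative for arbitrary problems, and for any notion of
smallness satisfying four axioms shared by measure and category. One of these
axioms is a form of Fubini's theorem, stated in terms of an operator $\Bc$ on
classes. Their proof iterates $\Bc$ infinitely many times, starting from the
class of oracles that solve the hard instance. Using countable additivity, it
shows that the union of the iterates is a small fixed point of $\Bc$, and it
then builds a model avoiding this union. The argument passes through five
lemmas and an intermediate theorem.

We show that the iteration is unnecessary. Instead of applying the Fubini axiom
to larger and larger classes, we apply it to the class of oracles that solve
the hard instance \emph{relative to the part of the model built so far}. Since
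two further oracles can be joined into one, this class stays small when a
typical set is added to the model. Countable additivity plays no role.

The theorem, its framework, and the plan of keeping the hard instance rarely
solved during the construction all come from~\cite{ABD}. The bookkeeping that
produces a Turing ideal is standard; see Downey, Greenberg, Harrison-Trainor,
Patey and Turetsky~\cite[Lemma~1.3]{DGHPT}. Our use of associativity is the
same device as in the Galvin--Glazer proof of Hindman's theorem (see
\cite{Blass} and \cite[Lemma~4.14]{HS}), with the co-small classes in place of
an idempotent ultrafilter. The contribution of this note is to observe that
this device replaces the fixed-point argument of~\cite{ABD}.

Section~\ref{sec:framework} contains the definitions and the complete proof,
which relies on none of the results just cited. Section~\ref{sec:variants}
compares the two proofs and shows that the Fubini axiom cannot be omitted.
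Throughout, a \emph{set} is an element of $2^\omega$ and a \emph{class} is a
subset of $2^\omega$.

\section{Framework}\label{sec:framework}

We recall the setting of~\cite{ABD} in Sections~\ref{sec:smallness}
and~\ref{sec:problems}, and prove the theorem in Section~\ref{sec:main}.

\subsection{Smallness}\label{sec:smallness}

Fix a family of classes, whose members are called \emph{small}. For a class
$\Sc$, put
\[
\Bc(\Sc)=\bigl\{Y : \{Z : Y\oplus Z\in\Sc\}\text{ is not small}\bigr\}.
\]
The axioms of~\cite{ABD}, with their original numbering, are as follows.
\begin{enumerate}
\item\label{ax:proper} The empty class is small, while $2^\omega$ is not small.
\item\label{ax:subset} Every subclass of a small class is small.
\item\label{ax:union} Every countable union of small classes is small.
\item\label{ax:fubini} Whenever $\Sc$ is small, $\Bc(\Sc)$ is small.
\end{enumerate}
The null classes and the meager classes are the two main examples. For them,
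axiom~(\ref{ax:fubini}) comes from the theorems of Fubini and of
Kuratowski--Ulam, respectively. Unless stated otherwise, we assume only
(\ref{ax:proper}), (\ref{ax:subset}) and~(\ref{ax:fubini}).

\subsection{Problems and reducibility}\label{sec:problems}

By a \emph{problem} we mean any relation $\Psf\subseteq 2^\omega\times
2^\omega$; no definability is required. When $(X,Y)\in\Psf$, we call $X$ a
\emph{$\Psf$-instance} and $Y$ a \emph{$\Psf$-solution} to~$X$.

\begin{defn}
A \emph{Turing ideal} is a non-empty class $\Mc$ closed under $\oplus$ and
closed downward under $\leT$. We write $\Mc\vDash\Psf$ if each
$\Psf$-instance in $\Mc$ has a $\Psf$-solution in $\Mc$. We write
$\Qsf\le_\omega\Psf$ if $\Mc\vDash\Psf$ implies $\Mc\vDash\Qsf$ for all Turing
ideals~$\Mc$.
\end{defn}

Let $(\Phi_e)_{e\in\omega}$ list the Turing functionals, and let
$\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$ be the usual pairing
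bijection, so that $m\le\langle m,e\rangle$.

\subsection{Main Theorem}\label{sec:main}

\begin{defn}
A $\Psf$-instance $X$ is \emph{rarely solved} if the class
\[
\{Z : X\oplus Z\text{ computes a $\Psf$-solution to }X\}
\]
is small. The problem $\Psf$ is \emph{frequently solved} if none of its
instances is rarely solved.
\end{defn}

\begin{thm}[{Astor et al.~\cite[Theorem~2.5]{ABD}}]\label{thm:main}
Let $\Psf$ be a frequently solved problem, and let $\Qsf$ be a problem with a
rarely-solved instance~$X$. Then $\Qsf\not\le_\omega\Psf$.
\end{thm}

Turing ideals are the second-order parts of the $\omega$-models of $\RCA_0$.
So when $\Psf$ and $\Qsf$ are given by true $\Pi^1_2$-sentences, the theorem
yields $\RCA_0+\Psf\nvdash\Qsf$.

\begin{proof}
For each set $A$, let
\[
\Sc_A=\{Z : A\oplus Z\text{ computes a $\Qsf$-solution to }X\},
\]
and call $A$ \emph{safe} if $\Sc_A$ is small. By hypothesis, $X$ is safe. A
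safe set $A$ computes no $\Qsf$-solution to $X$, as otherwise $\Sc_A=2^\omega$,
contrary to~(\ref{ax:proper}). Since
$A\oplus(Y\oplus Z)\eqT(A\oplus Y)\oplus Z$, we have
$\{Z : Y\oplus Z\in\Sc_A\}=\Sc_{A\oplus Y}$, and therefore
\begin{equation}\label{eq:key}
\Bc(\Sc_A)=\{Y : A\oplus Y\text{ is not safe}\}.
\end{equation}

We define safe sets $A_0\leT A_1\leT\cdots$, starting with $A_0=X$. At stage
$n=\langle m,e\rangle$, consider $I=\Phi_e^{A_m}$. If $I$ is not a
$\Psf$-instance, let $A_{n+1}=A_n$. If it is, the class of all $Y$ such that
$I\oplus Y$ computes a $\Psf$-solution to $I$ is not small, whereas
$\Bc(\Sc_{A_n})$ is small by~(\ref{ax:fubini}). By~(\ref{ax:subset}), some $Y$
lies in the first class and not in the second. Let $A_{n+1}=A_n\oplus Y$. This
set is safe by~\eqref{eq:key}, and it computes a $\Psf$-solution to $I$
because $I\leT A_m\leT A_n$.

Let $\Mc$ be the Turing ideal of all sets computable from some $A_n$. Each
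$\Psf$-instance in $\Mc$ has the form $\Phi_e^{A_m}$ and receives a solution at
stage $\langle m,e\rangle$, so $\Mc\vDash\Psf$. The instance $X$ lies in $\Mc$,
but none of its $\Qsf$-solutions does, since every $A_n$ is safe. Hence
$\Mc\nvDash\Qsf$.
\end{proof}

\begin{rem}
It is noted in~\cite[Remark~2.13]{ABD} that axiom~(\ref{ax:union}) may be
restricted to increasing unions. The proof above shows that it may be deleted:
not even the union of two small classes has to be small.
\end{rem}

\section{Analysis and Variants}\label{sec:variants}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first explain
why the iteration in~\cite{ABD} can be avoided. The chain used there is
$\Cc\subseteq\Bc(\Cc)\subseteq\Bc(\Bc(\Cc))\subseteq\cdots$, for a class $\Cc$
that is closed upward under $\leT$. Such a chain is constant after its first
step.

\begin{prop}
If $\Cc$ is closed upward under $\leT$, then $\Bc(\Bc(\Cc))=\Bc(\Cc)$.
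\end{prop}

\begin{proof}
Put $\Sc_A=\{Z : A\oplus Z\in\Cc\}$, so that $A\in\Bc(\Cc)$ if and only if
$\Sc_A$ is not small. Exactly as for~\eqref{eq:key}, we have
$\Bc(\Sc_A)=\{Y : A\oplus Y\in\Bc(\Cc)\}$. Thus $A\in\Bc(\Bc(\Cc))$ if and only
if $\Bc(\Sc_A)$ is not small. If $\Sc_A$ is small, then $\Bc(\Sc_A)$ is small
by~(\ref{ax:fubini}). If $\Sc_A$ is not small, then by~(\ref{ax:subset})
neither is $\Sc_{A\oplus Y}\supseteq\Sc_A$, for any~$Y$. In that case
$\Bc(\Sc_A)=2^\omega$, which is not small by~(\ref{ax:proper}).
\end{proof}

Our argument also gives the intermediate result~\cite[Theorem~2.12]{ABD}, again
without axiom~(\ref{ax:union}).

\begin{prop}
Let $\Psf$ be frequently solved, let $X$ be a set, and let $\Cc$ be a small
class that contains every $Z$ for which $X\oplus Z$ computes a member
of~$\Cc$. Then some Turing ideal $\Mc\vDash\Psf$ contains $X$ and is disjoint
from~$\Cc$.
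\end{prop}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, replace ``$\Qsf$-solution to $X$'' by
``member of $\Cc$''. Then $\Sc_X=\Cc$, so $X$ is safe, and the rest is
unchanged.
\end{proof}

Unlike countable additivity, the Fubini axiom is indispensable.

\begin{prop}
There is a notion of smallness satisfying
\textup{(\ref{ax:proper})--(\ref{ax:union})} for which Theorem~\ref{thm:main}
fails.
\end{prop}

\begin{proof}
By Kleene and Post~\cite{KP}, there are Turing incomparable sets $G_0$
and~$G_1$. Declare a class small if it contains neither of them. Axioms
(\ref{ax:proper})--(\ref{ax:union}) clearly hold. Let
\[
\Psf=\{(\emptyset,G_0),(\omega,G_1)\}
\qquad\text{and}\qquad
\Qsf=\{(\emptyset,G_0\oplus G_1)\}.
\]
Each $\Psf$-instance is solved by one of the oracles $G_0,G_1$, so $\Psf$ is
frequently solved. Neither oracle computes $G_0\oplus G_1$, so the
$\Qsf$-instance $\emptyset$ is rarely solved. However, every Turing ideal
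satisfying $\Psf$ contains $G_0$ and $G_1$, hence their join. Thus
$\Qsf\le_\omega\Psf$.
\end{proof}

\section*{Use of AI}

This note, including its proofs, was written by the language model Claude.

\end{document}
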